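\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Superpolynomial multistability in enzymatic cascades]{Superpolynomially many stable steady states in enzymatic cascades with a shared phosphatase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cascade of $n$ Goldbeter--Koshland loops is monostationary when each layer has its own phosphatase, and can be multistationary when two layers share one. We prove that if a single phosphatase acts on all the layers, one stoichiometric compatibility class can contain $n^{c\log n}$ exponentially stable steady states, where $c>0$ is an absolute constant. Hence the number of steady states of these networks has no polynomial bound. The proof shows that a cascade with $O(3^d m)$ layers can reproduce, in its steady state equation, any composition of $d$ polynomials of degree $m$.
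\end{abstract}
\maketitle

\section{Introduction}

The number of stable steady states of a signaling network measures how many different responses it can sustain under the same external conditions. Once a family of networks is known to be multistationary, the next question is how this number grows with the size of the network. Under mass-action kinetics, this asks for bounds on the number of positive roots of a highly structured polynomial system.

For the sequential distributive phosphorylation of a protein with $n$ sites, the growth is linear. Wang and Sontag \cite{WS} proved that there are at most $2n-1$ positive steady states and that there can be $2\lfloor n/2\rfloor+1$. Following work of Thomson and Gunawardena \cite{TG}, Feliu, Rendall and Wiuf \cite{FRW} proved that there can be $\lfloor n/2\rfloor+1$ stable ones. Linear lower bounds are also known for hybrid histidine kinases sharing a component \cite{KFCS}.

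Much less is known for enzymatic cascades of Goldbeter--Koshland loops \cite{GK}. If the phosphatases of all layers are distinct, there is a unique positive steady state in each compatibility class \cite{FKAW}. Two layers with a common phosphatase can have three \cite{FW}. Bihan, Dickenstein and Giaroli \cite{BDG} developed a polyhedral method for finding regions of multistationarity, and used it in \cite{GBD} to produce such regions for cascades of any length in which two layers share a phosphatase. The connectivity of these regions is studied in \cite{KW}. For cascades with a single phosphatase, we know of no earlier lower bound on the number of steady states that tends to infinity with the number of layers.

In this work we show that this number grows faster than any polynomial, even if only stable steady states are counted.

\subsection{Basics on enzymatic cascades}
A \emph{cascade with $n$ layers} consists of the reactions
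\begin{equation}\label{eq:network}
\begin{aligned}
Z_i+X_{i-1}\ &\underset{k_{{\rm off},i}}{\overset{k_{{\rm on},i}}{\rightleftarrows}}\ U_i\ \xrightarrow{k_{{\rm cat},i}}\ X_i+X_{i-1},\\
X_i+F_i\ &\underset{\ell_{{\rm off},i}}{\overset{\ell_{{\rm on},i}}{\rightleftarrows}}\ V_i\ \xrightarrow{\ell_{{\rm cat},i}}\ Z_i+F_i,
\end{aligned}
\qquad i=1,\dots,n.
\end{equation}
Here $Z_i$ and $X_i$ are the inactive and active forms of the $i$-th protein, $X_0$ is the kinase of the first layer, and $U_i,V_i$ are intermediate species. Some of the phosphatases $F_1,\dots,F_n$ may be the same species. We use mass-action kinetics with positive rate constants, and denote concentrations by lower-case letters.

Put $q_i=z_i+u_i$ for $1\le i\le n$, and $q_0=v_0=q_{n+1}=u_{n+1}=0$. The conservation laws are
\begin{equation}\label{eq:cons}
q_i+x_i+v_i+u_{i+1}=S_i\quad(0\le i\le n),\qquad
f_i+\sum_{k:\,F_k=F_i}v_k=F_{i,{\rm tot}},
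\end{equation}
with one law of the second kind for each distinct phosphatase. Fixing the total amounts $S_i$ and $F_{i,\rm tot}$ defines a \emph{stoichiometric compatibility class}. The variables $(q,u,v)\in\R^{3n}$ are coordinates on it, and the dynamical system is
\begin{equation}\label{eq:ode}
\begin{aligned}
\dot q_i&=\ell_{{\rm cat},i}\,v_i-k_{{\rm cat},i}\,u_i,\\
\dot u_i&=k_{{\rm on},i}\,x_{i-1}z_i-(k_{{\rm off},i}+k_{{\rm cat},i})\,u_i,\\
\dot v_i&=\ell_{{\rm on},i}\,x_if_i-(\ell_{{\rm off},i}+\ell_{{\rm cat},i})\,v_i .
\end{aligned}
\end{equation}
A steady state is \emph{positive} if all concentrations are positive. It is \emph{hyperbolic} if the Jacobian matrix of \eqref{eq:ode} has no eigenvalue on the imaginary axis, and \emph{exponentially stable} if all eigenvalues have negative real part.

\subsection{Our results}
We begin with the case in which there is only one phosphatase.

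\begin{thm}\label{th:single}
Let $n\ge441$ and $F_1=\dots=F_n$. There is a nonempty open set of rate constants and total amounts for which the cascade \eqref{eq:network} has at least
\[
n^{\frac14\log_3n-1}
\]
exponentially stable positive steady states in the same compatibility class.
\end{thm}

Exponentially many steady states can of course be obtained by juxtaposing independent bistable networks. The network of Theorem~\ref{th:single} has a single source of multistationarity: it becomes monostationary once each layer receives its own copy of the phosphatase. It also has only $7n+2$ parameters, so the number of steady states is far beyond what a count of parameters would suggest.

Theorem~\ref{th:single} follows from a more precise statement, which allows any pattern of sharing. The \emph{alternation number} of a phosphatase $F$ is the largest $r$ for which there are layers $i_1<\dots<i_r$ with $F_{i_1}=\dots=F_{i_r}=F$ and with all the differences $i_{k+1}-i_k$ odd. A phosphatase acting on all layers has alternation number $n$.

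\begin{thm}\label{th:main}
Let $d,m,N\ge1$, and let $P_1,\dots,P_d$ be real polynomials in one variable of degree at most $m$. Assume that $\Theta=P_d\circ\dots\circ P_1$ takes nonzero values of alternating signs at points $\theta_0<\dots<\theta_N$. Consider a cascade in which some phosphatase has alternation number
\[
r\ \ge\ 3^d(2m+5).
\]
Then, for a nonempty open set of rate constants and total amounts, the cascade has at least $N$ hyperbolic positive steady states in the same compatibility class, and at least $\lceil N/2\rceil$ of them are exponentially stable. In particular, one can take $N=m^d$.
\end{thm}

We do not determine the exact order of growth. The system \eqref{eq:ode} has $n$ linear and $2n$ quadratic right-hand sides, so B\'ezout's theorem allows at most $4^n$ nondegenerate steady states, and we do not improve this upper bound. Our parameters are obtained by making certain quantities successively small or large, and we give no numerical thresholds.

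\subsection{The contents of the paper}
The steady state equations of a cascade can be solved one layer at a time. We regard this elimination as a program with one register, which can read the concentration of free phosphatase but cannot change it. The elementary instructions are monotone in the register, so an oscillating polynomial cannot be applied to it directly. We show that three runs of a subprogram adding $\Theta$ to the register, together with $O(m)$ further layers, suffice to add $P\circ\Theta$ for any $P$ of degree $m$. Thus the degree is multiplied by $m$ while the length is essentially tripled.

Section~\ref{sec:rec} carries out this construction for an abstract recurrence. In Section~\ref{sec:steady} we turn the zeros of the recurrence into steady states of a limiting cascade. In Section~\ref{sec:stab} we study their stability and prove the two theorems.

Several ideas have earlier sources. Layer-by-layer elimination is used in \cite{FKAW}, and the backward influence of a layer on the preceding one through sequestration is studied in \cite{VSM}. A recursion that gains a large factor from three copies of the previous stage underlies Carstensen's $n^{\Omega(\log n)}$ lower bound for parametric shortest paths \cite{Car,MS}. Computing a value, using it and then removing it is a device from the register programs of Ben-Or and Cleve \cite{BC}; approximate programs of very small width appear in \cite{BIZ}. Our choice of time scales is that of Fisher and Fuller \cite{FF}. None of these results is needed as a black box.

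\section{Many zeros of a three-term recurrence}\label{sec:rec}

Throughout the paper we fix a cascade and a phosphatase $F$ as in Theorem~\ref{th:main}, together with layers $i_1<\dots<i_r$ that realize its alternation number. Let $j$ be the first layer on which $F$ acts. Thus $j\le i_1<n$.

\subsection{The recurrence}
Take $M>0$ and, for $1\le i\le n$, coefficients $T_i\in\R$ and $a_i,b_i,p_i\ge0$. We define functions of a real variable $\theta$ by
\begin{equation}\label{eq:start}
y_1=M+(-1)^j\theta,\qquad y_0=2M-y_1,
\end{equation}
\begin{equation}\label{eq:rec}
y_{i+1}=T_i-b_i\,y_i-p_i\,\frac{y_i}{f_i}-a_i\,\frac{f_{i-1}\,y_i}{y_{i-1}},\qquad i=1,\dots,n,
\end{equation}
where $f_0=M$ and
\begin{equation}\label{eq:f}
f_i=2M-y_j\ \text{ if }F_i=F,\qquad f_i=M\ \text{ if }F_i\ne F.
\end{equation}
This is not circular, because $F_i=F$ implies $i\ge j$. We put
\[
h(\theta)=y_{n+1}.
\]
The goal of this section is the following result.

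\begin{prop}\label{prop:zeros}
Assume the hypotheses of Theorem~\ref{th:main}, let $I=[\theta_0,\theta_N]$, and let $\sigma\in\{\pm1\}$. There are $M>0$, real numbers $T_i$ and strictly positive numbers $a_i,b_i,p_i$ such that:
\begin{enumerate}
\item $y_0,\dots,y_n$ and $f_0,\dots,f_n$ are positive on $I$;
\item $\sign h(\theta_k)=\sigma(-1)^k$ for $k=0,\dots,N$;
\item all zeros of $h$ in $I$ are simple.
\end{enumerate}
\end{prop}

When we specify the coefficients of a layer, those not mentioned are zero. A layer with $T_i=2M$ and $b_i=1$ is called a \emph{flip}; it sends $y_i=M+w$ to $y_{i+1}=M-w$. If the layers $1,\dots,j-1$ are flips, then $y_j=M-\theta$, and \eqref{eq:f} becomes
\begin{equation}\label{eq:ftheta}
f_i=M+\theta\ \text{ if }F_i=F,\qquad f_i=M\ \text{ if }F_i\ne F.
\end{equation}
We assume \eqref{eq:ftheta} in the next two subsections.

\subsection{Maps computed by consecutive layers}

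\begin{defi}\label{def:cost}
Let $\Phi(w,\theta)$ be a continuous function on an open set $D\subset\R^2$, and let $\nu\ge1$ be an integer. We say that $\Phi$ \emph{has cost $\nu$} if the following holds for every $k$ with $2\le k\le r-\nu$, every compact set $Q\subset D$ and every $\delta>0$.

For all sufficiently large $M$, there are coefficients for the layers $i_k\le i<i_{k+\nu}$, with $a_{i_k}=0$, such that for each $(w,\theta)\in Q$ the recurrence \eqref{eq:rec}, started at $y_{i_k}=M+w$, gives
\[
y_i>0\quad(i_k\le i\le i_{k+\nu}),\qquad |y_{i_{k+\nu}}-M-\Phi(w,\theta)|<\delta .
\]
\end{defi}

The condition $a_{i_k}=0$ means that $y_{i_k-1}$ is not used. We call $w$ the \emph{register}.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item If $\Phi$ has cost $\nu$ and $\Psi$ has cost $\nu'$, then $\Psi(\Phi(w,\theta),\theta)$ has cost $\nu+\nu'$ on the open set where it is defined.
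\item If, on each compact subset of its domain, $\Phi$ is a uniform limit of functions of cost $\nu$, then $\Phi$ has cost $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $Q$ be a compact subset of the domain of the composition. Choose a compact neighborhood $Q'$ of $\{(\Phi(w,\theta),\theta):(w,\theta)\in Q\}$ in the domain of $\Psi$. Use the layers $i_{k+\nu}\le i<i_{k+\nu+\nu'}$ to compute $\Psi$ on $Q'$ within $\delta/2$. Use the layers $i_k\le i<i_{k+\nu}$ to compute $\Phi$ on $Q$ so accurately that the result stays in $Q'$ and the error changes $\Psi$ by less than $\delta/2$. Both choices are possible for all large $M$. Part (2) is immediate from the definition.
\end{proof}

\begin{lemma}\label{lem:gates}
Let $\beta,\kappa,\lambda\in\R$ and $b,\omega\ge0$.
\begin{enumerate}
\item The function $\beta-bw$ has cost $1$.
\item The function $w+\lambda\theta$ has cost $4$.
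\item The functions
\[
G^+_{\omega,\kappa}(w)=w+\frac{\omega}{\kappa-w}\quad(w<\kappa),\qquad
G^-_{\omega,\kappa}(w)=w-\frac{\omega}{\kappa+w}\quad(w>-\kappa)
\]
have cost $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $i_{k+\nu}-i_k$ is at least $\nu$ and has the parity of $\nu$. So it suffices to compute a function with the first $\nu$ of the available layers: we fill the remaining ones with an even number of flips, which compose to the identity. Write $i=i_k$ and $y_i=M+w$. The error terms below are uniform on compact subsets of the domains.

(1) Take $b_i=b$ and $T_i=(1+b)M+\beta$. Then $y_{i+1}=M+\beta-bw$.

(2) For $\alpha>0$, take $p_i=\alpha M$ and $T_i=(1+\alpha)M$. Since $F_i=F$,
\[
y_{i+1}=(1+\alpha)M-\alpha M\,\frac{M+w}{M+\theta}=M+\alpha(\theta-w)+O(1/M).
\]
Hence $\alpha(\theta-w)$ has cost $1$. Combining this with (1), we get the two sequences of four maps
\begin{align*}
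w&\mapsto -w/\alpha\mapsto w+\alpha\theta\mapsto-w-\alpha\theta\mapsto w+\alpha\theta,\\
w&\mapsto -w\mapsto w/\alpha\mapsto\alpha\theta-w\mapsto w-\alpha\theta .
\end{align*}
They settle the case $\lambda\ne0$. For $\lambda=0$, apply $w\mapsto-w$ four times.

(3) Take $b_i=b_{i+1}=1$ and $T_i=T_{i+1}=M+\kappa$. For $w<\kappa$ we get $y_{i+1}=\kappa-w>0$ and $y_{i+2}=M+w$. Now take $b_{i+2}=1$, $T_{i+2}=2M$ and $a_{i+2}=\omega/M^2$. Since $f_{i+1}=M+O(1)$,
\[
y_{i+3}=M-w-\frac{\omega}{M^2}\cdot\frac{f_{i+1}(M+w)}{\kappa-w}
=M-w-\frac{\omega}{\kappa-w}+O(1/M).
\]
Thus $-w-\omega/(\kappa-w)$ has cost $3$. Following it by $w\mapsto-w$ gives $G^+_{\omega,\kappa}$, and preceding it by $w\mapsto-w$ gives $G^-_{\omega,\kappa}$.
\end{proof}

\subsection{Composition with a polynomial}
We say that a polynomial $\Theta(\theta)$ is \emph{available at cost $\nu$} if, for every $\lambda\in\R$, the function $w+\lambda\Theta(\theta)$ on $\R^2$ has cost $\nu$. The next proposition is the key step.

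\begin{prop}\label{prop:key}
If a polynomial $\Theta$ is available at cost $\nu$, and $P$ is a real polynomial of degree at most $m$, then $P\circ\Theta$ is available at cost $3\nu+4m+2$.
\end{prop}

\begin{proof}
Fix $\lambda\in\R$ and a compact set $Q\subset\R^2$. Write $t=\Theta(\theta)$, and choose $B$ with $|t|\le B$ on $Q$. For $s>B$ put $\kappa_k=ks$ and
\[
R(t)=\frac{-\lambda P(t)}{\prod_{k=1}^m(1-t/\kappa_k)} .
\]
As $s\to\infty$, the function $R$ tends to $-\lambda P$ uniformly on $[-B,B]$. By Lemma~\ref{lem:closure}(2), it is enough to fix $s$ and approximate $w-R(t)$ uniformly on $Q$ by functions of cost $3\nu+4m+2$.

The $\kappa_k$ are distinct and $\deg P\le m$, so there are real numbers $c_0,\dots,c_m$ with
\[
R(t)=c_0+R_+(t)+R_-(t),\qquad
R_+(t)=\sum_{k\ge1,\ c_k\ge0}\frac{c_k}{\kappa_k-t},\qquad
R_-(t)=\sum_{k\ge1,\ c_k<0}\frac{c_k}{\kappa_k-t}.
\]
For small $\varepsilon>0$, apply the following operations in order. The second column gives the resulting value of the register.
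\[
\begin{array}{l|l}
\text{operation}&\text{register}\\ \hline
\text{multiply by }-\varepsilon&-\varepsilon w\\
\text{add }\Theta&t-\varepsilon w\\
\text{apply }G^+_{\varepsilon c_k,\kappa_k}\text{ for each }k\ge1\text{ with }c_k\ge0
&t+\varepsilon(R_+(t)-w)+O(\varepsilon^2)\\
\text{add }-2\Theta&-t+\varepsilon(R_+(t)-w)+O(\varepsilon^2)\\
\text{apply }G^-_{-\varepsilon c_k,\kappa_k}\text{ for each }k\ge1\text{ with }c_k<0
&-t+\varepsilon(R(t)-c_0-w)+O(\varepsilon^2)\\
\text{add }\Theta&\varepsilon(R(t)-c_0-w)+O(\varepsilon^2)\\
\text{apply }\xi\mapsto-c_0-\xi/\varepsilon&w-R(t)+O(\varepsilon)
\end{array}
\]
To check the third line, note that each $G^+_{\varepsilon c_k,\kappa_k}$ is applied at a point $t+O(\varepsilon)$. This point lies in its domain because $|t|\le B<\kappa_k$, and the map adds $\varepsilon c_k/(\kappa_k-t)+O(\varepsilon^2)$. In the fifth line, each $G^-_{-\varepsilon c_k,\kappa_k}$ is applied at a point $-t+O(\varepsilon)$ of its domain, and again adds $\varepsilon c_k/(\kappa_k-t)+O(\varepsilon^2)$. All error terms are uniform on $Q$.

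We have used two maps of cost $1$, three of cost $\nu$ and $m$ of cost $4$. By Lemma~\ref{lem:closure}(1), the composition has cost $3\nu+4m+2$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{remark}
Both $G^+_{\omega,\kappa}(w)-w$ and $G^-_{\omega,\kappa}(w)-w$ have nonnegative third derivative. So, to first order in $\varepsilon$, a register that stays near $t$ can only accumulate functions of $t$ with nonnegative third derivative. Passing through $-t$ removes this restriction, and is the reason for the third use of $\Theta$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:zeros}]
By Lemma~\ref{lem:gates}(2), the polynomial $\theta$ is available at cost $4$. Applying Proposition~\ref{prop:key} $d$ times, we find that $\Theta=P_d\circ\dots\circ P_1$ is available at cost
\[
\nu=3^d(2m+5)-2m-1\le r-2 .
\]
Let the layers $1,\dots,j-1$ be flips, so that \eqref{eq:ftheta} holds. For $j\le i<i_2$ take $T_i=M$, so that $y_{i_2}=M$. Use the layers $i_2\le i<i_{\nu+2}$ to compute $w+\lambda\Theta(\theta)$ on $\{0\}\times I$, where $\lambda=\pm1$, with error less than $\min_k|\Theta(\theta_k)|$. Let the layers $i_{\nu+2}\le i<n$ be flips, and take $T_n=M$ and $b_n=1$.

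For large $M$, property (1) holds, and $h=M-y_n$ differs from one of $\pm\Theta$ by less than $\min_k|\Theta(\theta_k)|$ on $I$. The appropriate choice of $\lambda$ gives property (2).

Now fix $M$. As long as the denominators are positive, the functions defined by \eqref{eq:start}--\eqref{eq:f} depend continuously on $\theta$ and on the coefficients. Since $I$ is compact, we can replace every vanishing $a_i,b_i,p_i$ by a small positive number and keep (1) and (2).

Finally, $h$ is a nonconstant rational function, so it has finitely many critical values. Changing $T_n$ adds a constant to $h$ and changes nothing else. A small change of $T_n$ therefore gives (3).
\end{proof}

\section{From the recurrence to the cascade}\label{sec:steady}

We write the rate constants in terms of positive parameters $K_i,L_i,\gamma_i,\rho_i$ and $\tau$:
\begin{equation}\label{eq:rates}
\begin{aligned}
k_{{\rm on},i}&=K_i/\tau,& k_{{\rm cat},i}&=\rho_i,& k_{{\rm off},i}&=1/\tau-k_{{\rm cat},i},\\
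\ell_{{\rm on},i}&=L_i/\tau,& \ell_{{\rm cat},i}&=\rho_i\gamma_i/L_i,& \ell_{{\rm off},i}&=1/\tau-\ell_{{\rm cat},i}.
\end{aligned}
\end{equation}
Once the other parameters are fixed, all these constants are positive for small $\tau$. The system \eqref{eq:ode} becomes
\begin{equation}\label{eq:scaled}
\dot q_i=\rho_i\Big(\frac{\gamma_i}{L_i}v_i-u_i\Big),\qquad
\tau\dot u_i=K_ix_{i-1}z_i-u_i,\qquad
\tau\dot v_i=L_ix_if_i-v_i .
\end{equation}
Its steady states are the solutions of the \emph{binding equations}
\begin{equation}\label{eq:binding}
K_ix_{i-1}z_i-u_i=0,\qquad L_ix_if_i-v_i=0\qquad(1\le i\le n)
\end{equation}
and the \emph{balance equations}
\begin{equation}\label{eq:balance}
g_i:=u_i-\gamma_ix_if_i=0\qquad(1\le i\le n).
\end{equation}
These equations do not involve $\rho$ or $\tau$. They also make sense when some $L_i$ vanish. We first work in the \emph{limit case}
\begin{equation}\label{eq:limit}
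L_j=\gamma_j,\qquad L_i=0\quad(i\ne j),
\end{equation}
in which only layer $j$ sequesters its phosphatase. The remaining $L_i$ will be made positive in Section~\ref{sec:stab}.

Take $M,T_i,a_i,b_i,p_i$ as in Proposition~\ref{prop:zeros}. Define positive numbers $\mu_0,\dots,\mu_{n+1}$ by
\[
\mu_j=1,\qquad \mu_{i+1}=(1+\delta_{ij})\,\mu_i/b_i\quad(1\le i\le n),\qquad\mu_0=\mu_1,
\]
where $\delta_{ij}$ is the Kronecker symbol. Put $\gamma_0=1/M$ and, for $1\le i\le n$,
\begin{equation}\label{eq:params}
\gamma_i=\frac{\mu_i}{p_i\,\mu_{i+1}},\qquad
K_i=\frac{\gamma_{i-1}\,\mu_i}{a_i\,\mu_{i-1}\,\mu_{i+1}},\qquad
S_i=\mu_{i+1}T_i .
\end{equation}
Let $S_0=2M\mu_1$. Give $F$ the total amount $2M$, and every other phosphatase the total amount $M$.

\begin{lemma}\label{lem:param}
For $\theta\in I$, let $f_i$ be as in \eqref{eq:f}, and put
\[
x_i=\frac{\mu_iy_i}{\gamma_if_i}\quad(0\le i\le n),\qquad
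u_i=\mu_iy_i,\quad z_i=\frac{u_i}{K_ix_{i-1}},\quad v_i=\delta_{ij}u_i\quad(1\le i\le n).
\]
These concentrations are positive, except for the $v_i$ with $i\neq j$. In the limit case they satisfy \eqref{eq:binding}, \eqref{eq:balance} and all the conservation laws except that of layer $n$, for which
\begin{equation}\label{eq:defect}
q_n+x_n+v_n=S_n-\mu_{n+1}h(\theta).
\end{equation}
\end{lemma}

\begin{proof}
Positivity follows from Proposition~\ref{prop:zeros}(1). The binding and balance equations hold by definition. We have
\[
x_0+u_1=\mu_1(y_0+y_1)=S_0,\qquad f_j+v_j=(2M-y_j)+\mu_jy_j=2M.
\]
Every phosphatase other than $F$ is entirely free, with concentration $M$. Finally, \eqref{eq:params} gives, for $1\le i\le n$,
\[
u_i+v_i=\mu_{i+1}b_iy_i,\qquad x_i=\mu_{i+1}\,p_i\frac{y_i}{f_i},\qquad
z_i=\mu_{i+1}\,a_i\frac{f_{i-1}y_i}{y_{i-1}} .
\]
Adding these and using \eqref{eq:rec}, we get $q_i+x_i+v_i=S_i-\mu_{i+1}y_{i+1}$. For $i<n$ this is the conservation law of layer $i$. For $i=n$ it is \eqref{eq:defect}.
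\end{proof}

Each zero of $h$ in $I$ therefore gives a solution of \eqref{eq:cons}, \eqref{eq:binding} and \eqref{eq:balance}, which we call a \emph{limit state}. Different zeros give different limit states, since they give different values of $u_1$. The existence of a limit state also shows that all the total amounts are positive.

\section{Stability}\label{sec:stab}

\subsection{The reduced Jacobian matrix}
We first eliminate the intermediate species.

\begin{lemma}\label{lem:fast}
Let $K_i>0$ and $L_i\ge0$. Consider a solution of \eqref{eq:binding} at which all $x_i,z_i,f_i$ are positive. The Jacobian matrix of the left-hand sides of \eqref{eq:binding} with respect to $(u,v)$, with $q$ and the total amounts fixed, has only real eigenvalues, all at most $-1$.
\end{lemma}

\begin{proof}
Put $\xi=(u,v)$. Let $c$ be the vector of concentrations of the species $X_i$, $Z_i$ and the distinct phosphatases. By \eqref{eq:cons} and $z_i=q_i-u_i$, we have $c=c^0-W\xi$, where $c^0$ is constant and $W_{\alpha k}$ is $1$ if species $\alpha$ is a constituent of the $k$-th intermediate, and $0$ otherwise.

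The $k$-th left-hand side has the form $\eta_kc_\alpha c_\beta-\xi_k$, where $\alpha\ne\beta$ are the two constituents and $\eta_k\ge0$. At a solution $\eta_kc_\alpha c_\beta=\xi_k$, so the Jacobian matrix is
\[
-\mathrm{Id}-\diag(\xi)\cdot W^{t}\diag(c)^{-1}W .
\]
A product of two positive semidefinite matrices has real nonnegative eigenvalues.
\end{proof}

By the implicit function theorem, near each limit state the binding equations determine $(u,v)$ as an analytic function of $q$ and $L=(L_1,\dots,L_n)$. Substituting it in \eqref{eq:balance}, we regard $g=(g_1,\dots,g_n)$ as an analytic function of $(q,L)$. Let
\[
A=\frac{\partial g}{\partial q}.
\]

\begin{prop}\label{prop:minors}
At the limit state given by a zero $\theta\in I$ of $h$, the following hold.
\begin{enumerate}
\item If the indices are ordered as $1,\dots,j,\ j+2,\dots,n,\ j+1$, then the first $n-1$ leading principal minors of $A$ are positive.
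\item $\sign\det A=(-1)^{n+j}\sign h'(\theta)$.
\end{enumerate}
\end{prop}

\begin{proof}
In the limit case, the binding equations give $v_i=0$ for $i\ne j$ and
\[
u_{i+1}=q_{i+1}\,\frac{K_{i+1}x_i}{1+K_{i+1}x_i}\quad(0\le i<n),\qquad
v_j=2M\,\frac{L_jx_j}{1+L_jx_j}.
\]
Substitute these in $x_i+v_i+u_{i+1}=S_i-q_i$. The left-hand side has positive derivative in $x_i$ and, for $i<n$, in $q_{i+1}$. Hence $x_i$ depends only on $(q_i,q_{i+1})$. So does $u_{i+1}$, and for all indices for which these derivatives are defined,
\begin{equation}\label{eq:signs}
\frac{\partial x_i}{\partial q_i}<0,\qquad
\frac{\partial x_i}{\partial q_{i+1}}<0,\qquad
\frac{\partial u_{i+1}}{\partial q_i}<0,\qquad
\frac{\partial u_{i+1}}{\partial q_{i+1}}>0 .
\end{equation}
The third inequality holds because $u_{i+1}$ increases with $x_i$ when $q_{i+1}$ is fixed. The fourth follows from $u_{i+1}=S_i-q_i-x_i-v_i$.

We have $g_j=u_j-v_j$, where $v_j$ has positive derivative in $x_j$. For $i\neq j$ we have $g_i=u_i-\gamma_ix_if_i$. Here $f_i$ is constant unless $F_i=F$. In that case $i>j$, and $f_i=2M-v_j$ depends only on $(q_j,q_{j+1})$. Therefore $A=A^0+A^1$, where:
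\begin{itemize}
\item $A^1$ collects the derivatives of the $f_i$ with $i>j$, and is supported in the rows $i>j$ and the columns $j,j+1$;
\item $A^0$ is tridiagonal and, by \eqref{eq:signs}, has positive diagonal, positive superdiagonal and negative subdiagonal.
\end{itemize}

(1) Deleting row and column $j+1$ from $A$ leaves a block lower triangular matrix. Its diagonal blocks are the submatrices of $A^0$ indexed by $\{1,\dots,j\}$ and $\{j+2,\dots,n\}$. The leading principal minors of a tridiagonal matrix $(e_{ik})$ satisfy
\[
\Delta_k=e_{kk}\Delta_{k-1}-e_{k,k-1}e_{k-1,k}\Delta_{k-2}.
\]
With the above signs they are all positive, which proves (1).

(2) Let $q(\theta)$ be the curve given by Lemma~\ref{lem:param}. Since $L_n=0$, the concentration $x_n$ occurs in no binding equation. So we can restore the conservation law of layer $n$ by adding $\mu_{n+1}h(\theta)$ to $x_n$, without changing $q$, $u$ or $v$. Near the given zero of $h$, this yields
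\[
g_i(q(\theta))=0\quad(i<n),\qquad g_n(q(\theta))=-\gamma_nf_n\mu_{n+1}h(\theta).
\]
Differentiating at the zero, we obtain
\[
A\,q'(\theta)=\big(0,\dots,0,-\gamma_nf_n\mu_{n+1}h'(\theta)\big)^t .
\]
The matrix $A^1$ has no entries above the diagonal. Hence deleting the last row and the first column of $A$ leaves a lower triangular matrix with diagonal entries $A^0_{i,i+1}>0$. Multiplying the last display by the adjugate of $A$ and taking the first coordinate gives
\[
q_1'(\theta)\,\det A=(-1)^n\,\gamma_nf_n\mu_{n+1}\,h'(\theta)\prod_{i=1}^{n-1}A^0_{i,i+1}.
\]
Finally, $q_1=u_1+u_1/(K_1(S_0-u_1))$ has positive derivative in $u_1$, and $u_1=\mu_1(M+(-1)^j\theta)$. So $q_1'(\theta)$ has sign $(-1)^j$, and (2) follows.
\end{proof}

\subsection{Separation of time scales}
We need two standard facts from linear algebra. The first is the argument of Fisher and Fuller \cite{FF}.

\begin{lemma}\label{lem:FF}
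Let $A$ be a real $n\times n$ matrix whose leading principal minors $D_1,\dots,D_n$ are nonzero, and put $D_0=1$. As $\varepsilon\to0^+$, the eigenvalues of $\diag(1,\varepsilon,\dots,\varepsilon^{n-1})A$ are
\[
\varepsilon^{k-1}\Big(\frac{D_k}{D_{k-1}}+o(1)\Big),\qquad k=1,\dots,n.
\]
\end{lemma}

\begin{proof}
The characteristic polynomial is $\sum_{l=0}^n(-1)^l\varepsilon^{l(l-1)/2}(D_l+O(\varepsilon))\lambda^{n-l}$. Substitute $\lambda=\varepsilon^{k-1}\zeta$. The exponent $l(l-1)/2+(k-1)(n-l)$ of $\varepsilon$ is smallest exactly for $l=k-1$ and $l=k$. After division by this smallest power, the polynomial tends to $\pm\zeta^{n-k}(D_{k-1}\zeta-D_k)$. It therefore has a root tending to $D_k/D_{k-1}$. The $n$ eigenvalues found in this way are distinct for small $\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:schur}
Let
\[
J_\tau=\begin{pmatrix}J_{11}&J_{12}\\ J_{21}/\tau&J_{22}/\tau\end{pmatrix},
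\]
where $J_{11}$ has size $n$ and $J_{22}$ is invertible of size $2n$. As $\tau\to0^+$, exactly $n$ eigenvalues of $J_\tau$ remain bounded, and they tend to those of $J_{11}-J_{12}J_{22}^{-1}J_{21}$. The other $2n$, multiplied by $\tau$, tend to those of $J_{22}$.
\end{lemma}

\begin{proof}
The polynomial $\tau^{2n}\det(\lambda-J_\tau)$ tends to $\det(-J_{22})\det(\lambda-J_{11}+J_{12}J_{22}^{-1}J_{21})$, which gives the first $n$ eigenvalues by Hurwitz's theorem. The matrix $\tau J_\tau$ tends to a block triangular matrix with diagonal blocks $0$ and $J_{22}$, which gives the others.
\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Proposition~\ref{prop:zeros} with $\sigma=(-1)^{n+j+1}$, and choose $K_i$, $\gamma_i$ and the total amounts as in Section~\ref{sec:steady}. For $k=1,\dots,N$, let $\zeta_k$ be the largest zero of $h$ in $(\theta_{k-1},\theta_k)$. It is simple, so $h'(\zeta_k)$ has the sign of $h(\theta_k)$. Order the indices as in Proposition~\ref{prop:minors}. At the limit state given by $\zeta_k$, the leading principal minors of $A$ satisfy
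\begin{equation}\label{eq:D}
D_1,\dots,D_{n-1}>0,\qquad \sign D_n=(-1)^{k+1}.
\end{equation}
We now fix the remaining parameters in three steps. Each step involves only these $N$ states, so one choice serves for all of them.

\emph{The choice of $L$.} The matrix $A$ is invertible at each of the $N$ limit states. By the implicit function theorem, they continue to $N$ distinct solutions of \eqref{eq:cons}, \eqref{eq:binding} and \eqref{eq:balance} when the $L_i$ with $i\ne j$ are small and positive. The concentrations $x_i,z_i,f_i,u_i$ stay positive, and now also $v_i=L_ix_if_i>0$. So we have $N$ positive steady states of \eqref{eq:scaled} in one compatibility class, for all $\rho$ and $\tau$. By continuity, \eqref{eq:D} still holds.

\emph{The choice of $\rho$.} Give the $\rho_i$ the values $1,\varepsilon,\dots,\varepsilon^{n-1}$, following the chosen order of the indices. By Lemma~\ref{lem:FF} and \eqref{eq:D}, for small $\varepsilon$ the matrix $-\diag(\rho)A$ has $n-1$ eigenvalues with negative real part at each of the $N$ states. At the $k$-th state, the real part of the remaining eigenvalue is negative if $k$ is odd and positive if $k$ is even.

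\emph{The choice of $\tau$.} In the coordinates $(q,(u,v))$, the Jacobian matrix of \eqref{eq:scaled} has the form of Lemma~\ref{lem:schur}. The block $J_{22}$ has negative eigenvalues by Lemma~\ref{lem:fast}. On the solutions of the binding equations we have $\dot q_i=-\rho_ig_i$, so the chain rule gives
\[
J_{11}-J_{12}J_{22}^{-1}J_{21}=-\diag(\rho)A .
\]
Take $\tau$ so small that the rate constants \eqref{eq:rates} are positive and Lemma~\ref{lem:schur} determines the signs of the real parts of all the eigenvalues. Then the $N$ steady states are hyperbolic, and the $\lceil N/2\rceil$ with odd $k$ are exponentially stable.

Hyperbolic steady states persist, with their stability, under small changes of all rate constants and total amounts. This gives an open set of parameters.

For the last assertion, let each $P_i$ be the Chebyshev polynomial of degree $m$, characterized by $P_i(\cos\varphi)=\cos(m\varphi)$. Then $\Theta(\cos\varphi)=\cos(m^d\varphi)$. So $\Theta$ takes the values $\pm1$ alternately at the points $\theta_k=-\cos(k\pi/m^d)$, $k=0,\dots,m^d$.
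\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:single}]
The alternation number is $r=n$. Put
\[
\Lambda=\log_3n,\qquad d=\lfloor\Lambda/2\rfloor,\qquad m=\big\lfloor(3^{-d}n-5)/2\big\rfloor .
\]
Then $3^d(2m+5)\le n$. Since $3^{-d}n\ge\sqrt n\ge21$, we also have $m\ge(\sqrt n-7)/2\ge\sqrt n/3=3^{\Lambda/2-1}$. Hence
\[
m^d\ \ge\ 3^{(\Lambda/2-1)^2}\ =\ 3\,n^{\Lambda/4-1}.
\]
By Theorem~\ref{th:main}, at least $m^d/2\ge n^{\Lambda/4-1}$ positive steady states are exponentially stable.
\end{proof}

\end{document}
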